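\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{corx}[thmx]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{setting}[theorem]{Setting}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\alph{enumi})}

\newcommand{\bZ}{\mathbb Z}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bR}{\mathbb R}
\newcommand{\bP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cT}{\mathcal T}
\newcommand{\fX}{\mathfrak X}
\newcommand{\fY}{\mathfrak Y}
\newcommand{\fZ}{\mathfrak Z}
\newcommand{\fU}{\mathfrak U}
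\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\NE}{\overline{\mathrm{NE}}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Exc}{Exc}
\DeclareMathOperator{\mult}{mult}

\begin{document}

\title[The minimal model program for formal threefolds]{The minimal model program for formal threefolds with projective reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the Minimal Model Program for proper formal threefolds in residue characteristic greater than five, assuming only that the reduction modulo an ideal of definition is projective. Such threefolds need not be algebraic, and we obtain minimal models of rigid analytic surfaces with projective reduction. We also show that the result is false without the assumption on the reduction.
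\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Projectivity is used at every stage of the minimal model program. An ample class guarantees that the cone of curves has extremal rays, and sections of line bundles contract them. For complex threefolds a K\"ahler class is enough \cite{HP16,DH20}, so the program also applies to spaces with few or no line bundles.

In mixed characteristic, the program for threefolds began with Kawamata's work on semistable families \cite{Kaw94}, which Takamatsu and Yoshikawa extended to small characteristics \cite{TY23}. Bhatt, Ma, Patakfalvi, Schwede, Tucker, Waldron and Witaszek \cite{BMP} proved it for projective klt threefolds in residue characteristic greater than five. Later developments include flips in residue characteristic five \cite{XX22}, termination and the Sarkisov program \cite{Sti21}, and abundance \cite{BBS21}. Lyu and Murayama \cite{LM22} carried the relative program over to formal schemes and analytic spaces, and a relative program over a formal scheme is used in \cite{BWX26}. These programs are run for projective morphisms, which are algebraic locally on the base by Grothendieck's existence theorem.

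A $p$-adic counterpart of the K\"ahler condition is \emph{projective reduction} \cite{Li20,HL20}: one asks for an ample line bundle on the special fibre only. This is much weaker than projectivity. For example, every formal lift of a K3 surface over $\overline{\mathbb F}_p$ has projective reduction, while a very general lift has no nontrivial line bundle \cite{Del81}. Our main result is that projective reduction suffices for the minimal model program.

\begin{thmx}\label{A}
Fix an excellent domain $R\supset\bZ$ of finite dimension which has a dualizing complex and is complete for an ideal $I$. Assume that $\operatorname{char}(R/\fm)>5$ for every maximal ideal $\fm$. Let $\fX$ be a connected klt formal scheme of dimension three, proper over $\Spf R$, such that $R\to H^0(\fX,\cO_\fX)$ is injective and $\fX\otimes R/I$ is projective over $R/I$.

Then there is a $K_\fX$-MMP over $\Spf R$ which reaches a minimal model or a Mori fibre space in finitely many steps. All the models in it have projective reduction.
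\end{thmx}

For $I=0$ this is \cite[Theorem A]{BMP} for these rings, a result which we use and do not reprove. Already for $R=\bZ_p$ and $I=(p)$, it includes threefolds which are not algebraizable. The following analogue of Kodaira's projectivity criterion isolates the new case.

\begin{thmx}[Theorem \ref{thm:criterion}]\label{B}
In the situation of Theorem \ref{A}, suppose that $\fX$ is not the completion of a projective $R$-scheme. Then $H^0(\fX,\cO_\fX)$ is a complete discrete valuation ring and $H^0(\fX,\omega_\fX)\neq0$.
\end{thmx}

\subsection{Minimal Model Program}
For the rest of the introduction, $V$ is a complete discrete valuation ring, of mixed or equal characteristic, with an arbitrary residue field of characteristic $p>5$. A \emph{formal threefold} is a connected, normal, proper, flat formal $V$-scheme $\fX$ of dimension three. Its special fibre is denoted by $X_0$. We do not assume $\bQ$-factoriality.

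\begin{thmx}[Cone and base point free theorems]\label{C}
Let $(\fX,\Delta)$ be a klt pair on a formal threefold with $X_0$ projective, and let $H$ be an ample $\bQ$-line bundle on $X_0$.
\begin{enumerate}
\item There are finitely many curves $C_i\subset X_0$ such that
\[
\NE(X_0)=\NE(X_0)_{K_\fX+\Delta+H\geq0}+\sum\bR_{\geq0}[C_i].
\]
\item If $L=(K_\fX+\Delta)|_{X_0}+H$ is nef, then it is semiample. There is a projective contraction $f\colon\fX\to\fZ$, onto a normal formal scheme with projective special fibre, which contracts exactly the curves with $L\cdot C=0$.
\item If moreover $K_\fX+\Delta\sim_\bQ M\geq0$, then $f$ is bimeromorphic and $\Exc(f)\subset\Supp M$.
\end{enumerate}
\end{thmx}

Here no multiple of $L$ needs to extend to $\fX$, so $f$ is in general not given by a linear system.

\begin{thmx}[MMP]\label{D}
Let $(\fX,\Delta)$ be a klt pair on a formal threefold with $X_0$ projective. Assume that $K_\fX+\Delta\sim_\bQ M\geq0$, which is automatic if $\fX$ is not projective. Then every $(K_\fX+\Delta)$-negative extremal ray of $\NE(X_0)$ gives a step of the MMP whose output satisfies the same assumptions, and every sequence of such steps is finite. In particular, $(\fX,\Delta)$ has a minimal model with projective special fibre.
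\end{thmx}

\subsection{Applications to rigid analytic surfaces}
A rigid space has \emph{projective reduction} if some formal model of it has projective special fibre.

\begin{corx}\label{E}
Let $X$ be a connected smooth proper rigid surface over $\operatorname{Frac}V$ with projective reduction. Suppose that $H^0(X,\omega_X^{\otimes m})\neq0$ for some $m>0$, which is automatic if $X$ is not projective. Then there are a bimeromorphic contraction $X\to X'$ and a formal model $\fX'$ of $X'$ with canonical singularities, projective special fibre and $K_{\fX'}$ nef. If $\omega_X$ is torsion, then $X'=X$ and $K_{\fX'}\sim_\bQ0$.
\end{corx}

One might hope that properness alone is enough in Theorem \ref{A}. It is not.

\begin{thmx}\label{F}
There is a regular formal threefold over $V$, whose special fibre is a reduced simple normal crossing divisor with projective components, from which no MMP reaches a minimal model or a Mori fibre space. In fact, no normal formal model of its generic fibre is of either kind.
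\end{thmx}

Example \ref{ex:hironaka} shows that projectivity of $X_0$ cannot be dropped from Theorem \ref{D} either.

\subsection{Technical notes}
\begin{enumerate}
\item We first contract the special fibre to an algebraic space. This step adapts Keel's proof of \cite[Theorem 0.5]{Kee99}.
\item We then lift the contraction by bounding the $\pi$-torsion in the cohomology of the structure sheaf, where $\pi$ is a uniformizer. The use of an anti-ample divisor here is in the spirit of \cite{Art70,Kee99}; see also \cite{Lut90} for lifting from a special fibre to a formal scheme. The lifted contraction is algebraic over affine pieces of its target, where \cite{BMP} applies.
\item An infinite sequence of flips need not lie over any such affine piece, so termination does not reduce to the algebraic case. We prove it with a variant of the weighted difficulty of Alexeev, Hacon and Kawamata \cite{AHK07}; compare \cite{HW23}. No global resolution of $\fX$ is needed.
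\item The bound $p>5$ enters only through the results quoted from \cite{BMP}. We do not prove abundance. We also leave open whether every smooth proper rigid surface with a nonzero pluricanonical form has a minimal model.
\end{enumerate}

\section{Preliminaries}

\subsection{Formal schemes}\label{ss:formal}
Throughout, $R$ is an excellent domain of finite dimension with a dualizing complex, complete for an ideal $I$. Formal schemes are separated, adic and of finite type over $\Spf R$. A \emph{chart} is a nonempty connected affine open subset $\Spf A$. The ring $A$ is excellent \cite{KS21}, it has a dualizing complex, and its maximal ideals contain $I$.

An open immersion or an \'etale map of charts induces a flat ring map with geometrically regular fibres. Such maps preserve normality, log resolutions and discrepancies \cite[\S2.5]{BMP}. We therefore define singularities on the schemes $\Spec A$. A $\bQ$-divisor is a compatible collection of $\bQ$-divisors on these schemes, boundaries are effective $\bQ$-divisors, and the dimension of a formal scheme is the maximum of $\dim A$. On a connected normal formal scheme every $A$ is a domain, and a nonzero section of a torsion-free coherent sheaf is nonzero on every chart.

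Suppose that $\fU\to\Spf A$ is proper and that $\fU$ has a line bundle which is ample on its reduction. Then $\fU$ is the completion of a projective $A$-scheme $U$, with the same coherent sheaves and cohomology \cite[4.1.5, 5.1.4, 5.4.5]{EGA}. The completed local rings of $U$ and $\fU$ at closed points agree, so they have the same singularities. We call a proper morphism of formal schemes \emph{projective} if it has a relatively ample line bundle. It is a \emph{contraction} if $f_*\cO=\cO$, and \emph{bimeromorphic} if its algebraization over every chart is birational.

\begin{setting}\label{setting}
Let $V$ be a complete discrete valuation ring with uniformizer $\pi$ and residue field $k$ of characteristic $p>5$. Let $\fX$ be a formal threefold over $V$. Its special fibre $X_0$ has pure dimension two. A \emph{curve} on $\fX$ is an integral curve in $X_0$, and nefness is tested on these curves.
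\end{setting}

In this setting, let $\omega_n$ be the lowest cohomology sheaf of the relative dualizing complex of $\fX\otimes V/\pi^n$ over $V/\pi^n$, and put $\omega_\fX=\varprojlim\omega_n$. If a chart $A$ is a quotient of $P=V\langle T_1,\dots,T_r\rangle$, there are exact sequences
\[
0\to\operatorname{Ext}^{r-2}_P(A,P)/\pi^n\to\omega_n(\Spf A)\to\operatorname{Ext}^{r-1}_P(A,P)[\pi^n]\to0.
\]
The last terms form a pro-zero system. Hence $\omega_\fX$ is coherent and restricts to a canonical module of $A$. We have $H^2(\fX,\cO/\pi^n)=H^2(\fX,\cO)/\pi^n$, so duality over the self-injective rings $V/\pi^n$ gives, in the limit,
\begin{equation}\label{eq:duality}
H^0(\fX,\omega_\fX)=\operatorname{Hom}_V(H^2(\fX,\cO_\fX),V).
\end{equation}

Two flat formal models of a rigid space have a common admissible blow-up \cite{BL93}. A \emph{vertical divisor over} $\fX$ is a component of the special fibre of a normalized admissible blow-up, identified with its strict transforms. The set of vertical divisors depends only on the generic fibre. Those whose centre meets a chart $\Spf A$ are the divisors over $\Spec A$ along which $\pi$ vanishes. Indeed, such a divisor is reached by repeatedly blowing up its centre \cite[Lemma 2.45]{KM98}, and open ideals extend from a chart to the whole formal scheme. In particular, vertical divisors have well-defined discrepancies.

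\subsection{Minimal Model Program for excellent threefolds}
A \emph{terminalization} of a klt pair $(U,\Delta)$ is a projective birational morphism from a terminal pair $(Y,B)$, with $B\geq0$, such that $K_Y+B$ is the pullback of $K_U+\Delta$.

\begin{theorem}[\cite{BMP}]\label{thm:BMP}
Let $A$ be an excellent domain of finite positive dimension, with a dualizing complex and no residue field of characteristic $2$, $3$ or $5$. Let $(U,\Delta)$ be a three-dimensional klt pair, projective and surjective over $\Spec A$.
\begin{enumerate}
\item The pair $(U,\Delta)$ has a terminalization.
\item If $L$ is a nef $\bQ$-Cartier divisor and $L-(K_U+\Delta)$ is ample, then $L$ is semiample.
\item If $U\to\Spec A$ is birational, then $\bigoplus_mH^0(U,\lfloor m(K_U+\Delta)\rfloor)$ is a finitely generated $A$-algebra. Let $U^+$ be its $\Proj$ and $\Delta^+$ the strict transform of $\Delta$. Then $U\dashrightarrow U^+$ extracts no divisors, $(U^+,\Delta^+)$ is klt, and $K_{U^+}+\Delta^+$ is ample.
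\end{enumerate}
\end{theorem}

Part (a) is \cite[Proposition 9.19]{BMP}. For (b) and (c), take a small $\bQ$-factorialization \cite[Corollary 9.21]{BMP} and apply \cite[Theorems G and H]{BMP}. We also use projective log resolutions of threefolds and the negativity lemma \cite[\S2.3]{BMP}.

\subsection{Keel's gluing theorems}
Let $L$ be a nef $\bQ$-line bundle on a projective scheme $T$ over a field of positive characteristic. It is \emph{EWM} if there is a proper morphism from $T$ to a proper algebraic space which lowers the dimension of exactly those subvarieties on which $L$ is not big. We always take this \emph{associated map} to be its own Stein factorization.

\begin{theorem}[{\cite[\S1 and Corollaries 2.12, 2.14]{Kee99}}]\label{thm:keel}
Being EWM or semiample can be checked after pulling back by a finite universal homeomorphism. If $\dim T\leq1$, or if $T$ is an integral surface and $L$ is big, then $L$ is EWM. Moreover, $L$ is EWM in each of the following cases.
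\begin{enumerate}
\item The scheme $T$ is an integral surface, $L$ is EWM on its normalization with associated map $g$, and all but finitely many fibres of $g$ meet the preimage of the non-normal locus in a geometrically connected or empty set.
\item We have $T=T'\cup T''$ with $T',T''$ closed, $L$ is EWM on both, and all but finitely many fibres of the associated map of $T''$ meet $T'$ in a geometrically connected or empty set.
\end{enumerate}
\end{theorem}

\section{Lifting line bundles from the reduction}

If the underlying space of a formal scheme has dimension at most two, then $H^3$ vanishes on it, and so $H^2$ is right exact. This is the source of both results in this section.

\begin{lemma}\label{lem:lift}
Let $\fY$ be a formal $R$-scheme whose underlying space has dimension at most two. Suppose that $H^2(\fY,\cO)$ is killed by $I^c$ and by a positive integer $q$. Then every line bundle on $\fY\otimes R/I$ has a positive power which extends to $\fY$.
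\end{lemma}

\begin{proof}
By right exactness, $H^2(I^n\cO)$ is generated by the images of $H^2(\cO)$ under the maps $\cO\to I^n\cO$ given by elements of $I^n$. So it is killed by $q$. Since $I^n=I^cI^{n-c}$, it also maps to zero in $H^2(I^{n-c}\cO)$ for $n\geq c$.

Put $Y_n=\fY\otimes R/I^n$. The obstruction to extending a line bundle from $Y_n$ to $Y_{n+1}$ is additive and lies in $H^2(I^n\cO/I^{n+1}\cO)$, which is a quotient of $H^2(I^n\cO)$. Hence a power of the given bundle extends to a bundle $L_{2c+1}$ on $Y_{2c+1}$.

Suppose that $L_n$ is given on $Y_n$, where $n\geq2c+1$. The thickening $Y_{n-c}\subset Y_{n+1}$ has square zero. The obstruction to extending $L_n|_{Y_{n-c}}$ across it is the image of the obstruction for $L_n$ under
\[
H^2(I^n\cO/I^{n+1}\cO)\to H^2(I^{n-c}\cO/I^{n+1}\cO).
\]
This map is zero by the first paragraph. We obtain $L_{n+1}$ on $Y_{n+1}$ which agrees with $L_n$ on $Y_{n-c}$. The bundles $L_{n+c}|_{Y_n}$, for $n>c$, form a compatible system.
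\end{proof}

\begin{theorem}\label{thm:criterion}
Assume that $I\neq0$ and that the closed points of $\Spec R$ have positive residue characteristic. Let $\fX$ be a connected normal proper formal $R$-scheme of dimension three with projective reduction, such that $R\to R'=H^0(\fX,\cO)$ is injective. If $\fX$ is not projective, then $R'$ is a complete discrete valuation ring and $H^0(\fX,\omega_\fX)\neq0$.
\end{theorem}

\begin{proof}
The ideal $I$ is nonzero on every chart, so the underlying space of $\fX$ has dimension at most two. By \cite[3.4.2]{EGA}, $R'$ and $N=H^2(\fX,\cO)$ are finite $R$-modules. The ring $R'$ is a normal domain.

We claim that $\Supp N\subset\Spec R'$ contains no nonzero prime $\fp$ which lies strictly inside a maximal ideal $\fm$. Let $\cT$ be the $\fm$-power torsion subsheaf of $\cO/\fp\cO$, and let $\cF$ be the quotient. On every chart, $\cF$ has support of dimension at most two and no associated prime containing $\fm$. So $\cF/\fm\cF$ has support of dimension at most one, and
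\[
H^2(\cF)\otimes R'/\fm=H^2(\cF/\fm\cF)=0.
\]
By Nakayama's lemma, $H^2(\cF)_\fm=0$. Thus $(N/\fp N)_\fm=H^2(\cO/\fp\cO)_\fm$ is a quotient of $H^2(\cT)$, and is killed by a power of $\fm$. This proves the claim.

If $N$ is a torsion module, the claim shows that it has finite length. It is then killed by a power of $I$ and by a positive integer, and $\fX$ is projective by Lemma \ref{lem:lift}.

Otherwise $\Supp N=\Spec R'$, so $R'$ is a Dedekind domain by the claim. Being complete for the nonzero ideal $IR'$, it is a complete discrete valuation ring. Now $\fX$ is flat over $R'$ and $N$ has positive rank, so $H^0(\fX,\omega_\fX)\neq0$ by \eqref{eq:duality}, whose proof does not use $p>5$.
\end{proof}

\section{Minimal Model Program}

\begin{setting}
In this section we work in Setting \ref{setting}. We assume that $X_0$ is projective and that $(\fX,\Delta)$ is klt.
\end{setting}

Steps 1 and 2 take place on the special fibre. In Step 3 we lift contractions to $\fX$, in Step 4 we construct flips, and in Step 5 we prove termination.

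\subsection{Step 1: Adjunction and the cone theorem}
Write $X_0=\sum m_jS_j$. Let $\lambda_j>0$ be the number for which $S_j$ has coefficient one in $\Delta+\lambda_jX_0$, and order the components so that $\lambda_1\leq\lambda_2\leq\cdots$. Let $T_j=S_1+\dots+S_j$, so that $\Delta+\lambda_jX_0\geq T_j$. Let $S_j^\nu$ be the normalization of $S_j$, and let $Q_j\subset S_j^\nu$ be the preimage of the non-normal locus of $T_j$.

Since $X_0$ is principal, adjunction for $K_\fX+\Delta+\lambda_jX_0$ gives
\begin{equation}\label{eq:adj}
(K_\fX+\Delta)|_{S_j^\nu}\sim_\bQ K_{S_j^\nu}+\Delta_j.
\end{equation}
The different $\Delta_j$ is effective, and every curve in $Q_j$ has coefficient at least one in it; see \cite[\S4.1]{Kol13} and \cite[\S5]{Kee99}. These facts hold on $\fX$ because the residue map is canonical and the coefficients are computed in two-dimensional local rings of charts.

\begin{proof}[Proof of Theorem \ref{C}(a)]
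The cone theorem for normal projective surfaces holds with an arbitrary effective boundary \cite[\S2.6]{BMP}. By \eqref{eq:adj}, $\NE(S_j^\nu)$ is therefore generated by its $(K_\fX+\Delta+H)$-nonnegative part and finitely many curves. The sum of the images of these cones is closed, because $H$ is ample on each $S_j^\nu$. It contains every curve, so it equals $\NE(X_0)$.
\end{proof}

As usual, it follows that each $(K_\fX+\Delta)$-negative extremal ray $\Sigma$ is spanned by a curve, and that $\Sigma=\NE(X_0)\cap L^\perp$ for some nef $\bQ$-line bundle $L=(K_\fX+\Delta)|_{X_0}+H$ with $H$ ample.

\subsection{Step 2: Contracting the special fibre}

\begin{proposition}\label{prop:ewm}
If $H$ is an ample $\bQ$-line bundle on $X_0$ and $L=(K_\fX+\Delta)|_{X_0}+H$ is nef, then $L$ is EWM.
\end{proposition}

\begin{proof}
By Theorem \ref{thm:keel}, it suffices to prove by induction on $j$ that $L|_{T_j}$ is EWM. We check that $L$ is EWM on $S_j^\nu$, and then apply part (a) of that theorem to $S_j$ and part (b) to $T_{j-1}\cup S_j$.

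If $L|_{S_j}$ is numerically trivial, the associated maps have a single fibre. If it is big, all but finitely many of their geometric fibres are points. In both cases the conditions of Theorem \ref{thm:keel} hold.

Suppose that $L|_{S_j}$ has numerical dimension one. Let $S$ be the normalization of a component of $(S_j^\nu\otimes\bar k)_{\mathrm{red}}$. It maps by a finite universal homeomorphism onto a connected component of $S_j^\nu\otimes\bar k$. By \eqref{eq:adj} and \cite[Theorem 4.2]{Tan18},
\[
L|_S\sim_\bQ K_S+\Delta_S+H|_S,
\]
where $\Delta_S$ is at least the pullback of $\Delta_j$. On the minimal resolution $\tilde S$ we get $L\cdot K_{\tilde S}\leq-L\cdot H<0$, so $h^0(\tilde S,mL)$ is unbounded by Riemann--Roch. A nef divisor of square zero and positive Iitaka dimension on a surface is semiample. Hence $L$ is semiample on $S$, and so on $S_j^\nu$.

A general fibre $F$ of the resulting fibration of $S$ is an integral curve in the regular locus. We have $K_S\cdot F\geq-2$ and $(K_S+\Delta_S)\cdot F<0$. Thus $\Delta_S\cdot F<2$, and $F$ meets the preimage of $Q_j$ in at most one point. By Theorem \ref{thm:keel}(a), $L|_{S_j}$ is EWM.

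A general geometric fibre of the associated map of $S_j$ is a connected union of images of such curves $F$. The normalization is an isomorphism outside $Q_j$. So, by connectedness, this fibre contains at most one point of the image of $Q_j$. In particular it meets $T_{j-1}$ in at most one point, and Theorem \ref{thm:keel}(b) applies.
\end{proof}

\subsection{Step 3: Lifting contractions and base point freeness}

\begin{proposition}\label{prop:lift}
Let $f_0\colon X_0\to Z_0$ be a morphism to a proper algebraic space with $f_{0*}\cO=\cO$. Suppose that $-M$ is $f_0$-ample for an effective $\bQ$-Cartier divisor $M$ on $\fX$. Let $W\to Z_0$ be \'etale, with $W$ connected and affine. Let $\fU\to\fX$ be the \'etale map with special fibre $U_0=X_0\times_{Z_0}W$, and put $A=H^0(\fU,\cO)$. Then the following hold for some integer $c$.
\begin{enumerate}
\item The module $H^2(\fU,\cO)$ is killed by $\pi^c$.
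\item The subring $A/\pi\subset\cO(W)$ contains all $p^c$-th powers, and $A$ is topologically of finite type over $V$.
\item The ring $A$ is normal, and $\fU$ is the completion of a projective birational morphism $U\to\Spec A$ with exceptional locus contained in $\Supp M$.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose a Cartier multiple $D$ of $M|_\fU$ such that $\cO(-D)|_{U_0}$ has no higher cohomology. Filtering by powers of $\pi$, we see that $\cO_\fU(-D)$ has none either. Hence
\[
H^i(\fU,\cO)=H^i(\fU,\cO_D)\qquad\text{for }i=1,2.
\]
Let $\cT\subset\cO_D$ be the $\pi$-power torsion and put $\cF=\cO_D/\cT$. The sheaf $\cT$ is killed by a power of $\pi$. The sheaf $\cF$ is flat over $V$, and its support in $U_0$ has dimension at most one. So $H^2(\cF)=0$, which proves (a).

The coherent sheaf $R^1f_{0*}(\cF/\pi)$ is supported at finitely many closed points of $W$. Thus $H^1(\cF)/\pi=H^1(\cF/\pi)$ is finite-dimensional over $k$. The module $H^1(\cF)$ is computed by a \v Cech complex of complete modules, so it is derived $\pi$-complete. By the derived Nakayama lemma it is finitely generated over $V$. It follows that the torsion of $H^1(\fU,\cO)$ is killed by $\pi^c$, after enlarging $c$.

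Let $b\in\cO(W)=H^0(U_0,\cO)$. Since $p\in\pi V$, the $p^c$-th powers of any two local lifts of $b$ agree modulo $\pi^{c+1}$. They glue to a section $\tilde b$ of $\cO/\pi^{c+1}$. Write
\[
\delta_n\colon H^0(\fU,\cO/\pi^n)\to H^1(\fU,\cO)[\pi^n]
\]
for the connecting map. Then $\delta_1(b^{p^c})=\pi^c\delta_{c+1}(\tilde b)=0$, so $b^{p^c}\in A/\pi$. Therefore $\cO(W)$ is finite over its $k$-subalgebra $A/\pi$, which is of finite type by the Artin--Tate lemma. As $A$ is $\pi$-adically complete, this proves (b).

By (b), $\fU\to\Spf A$ is proper, and $\cO(-D)$ is relatively ample. So $\fU$ is the completion of a normal integral projective $A$-scheme $U$ with $H^0(U,\cO)=A$. In particular $A$ is a normal domain. Since $D$ is effective and anti-ample, it contains every curve in a fibre of $U\to\Spec A$. Hence this morphism is birational, and its exceptional locus lies in $D$ by Zariski's main theorem.
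\end{proof}

\begin{proof}[Proof of Theorem \ref{C}(b) and (c)]
Suppose first that no positive multiple of $K_\fX+\Delta$ has a nonzero section. Then $H^0(\omega_\fX)=0$, so $H^2(\fX,\cO)$ has finite length by \eqref{eq:duality}. By Lemma \ref{lem:lift}, $\fX$ is projective and a multiple of $L$ extends to it. We conclude by Theorem \ref{thm:BMP}(b).

Now suppose that $K_\fX+\Delta\sim_\bQ M\geq0$. Let $f_0\colon X_0\to Z_0$ be the map associated to $L$ by Proposition \ref{prop:ewm}. On its fibres $-M\equiv H$, so Proposition \ref{prop:lift} applies. We use its notation.

By Lemma \ref{lem:lift}, $L|_{U_0}$ extends to a $\bQ$-line bundle $\mathcal L$ on $\fU$, and hence on $U$. This bundle is numerically trivial over $A$, and $\mathcal L-(K_U+\Delta)$ is ample over $A$. By Theorem \ref{thm:BMP}(b), a multiple of $\mathcal L$ is pulled back from $\Spec A$. Therefore a multiple of $L|_{U_0}$ is pulled back from $W$.

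Finitely many such $W$ cover $Z_0$. So for sufficiently divisible $m$, the sheaf $L_Z=f_{0*}\cO(mL)$ is invertible and pulls back to $\cO(mL)$. Every integral closed subspace of $Z_0$ is the image of a subvariety of $X_0$ of the same dimension, and $L$ is big on that subvariety. Thus $L_Z$ is ample by the Nakai--Moishezon criterion \cite[Theorem 3.11]{Kol90}. This proves that $Z_0$ is a projective scheme and that $L$ is semiample.

Let $\fZ$ be the topological space of $Z_0$ with the sheaf of rings $f_{0*}\cO_\fX$. Apply Proposition \ref{prop:lift} to a connected affine open subset $W\subset Z_0$. The map $W\to\Spec A/\pi$ is a finite universal homeomorphism. By (c) and flat base change, $\fZ|_W=\Spf A$. Hence $\fZ$ is a formal threefold, and $f\colon\fX\to\fZ$ is a projective bimeromorphic contraction with $\Exc(f)\subset\Supp M$. Finally, the $p^c$-th powers of the transition functions of $L_Z$ define a line bundle on the special fibre of $\fZ$, for large $c$. It is ample because its pullback to $Z_0$ is.
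\end{proof}

\subsection{Step 4: Existence of flips}
From now on we assume that $K_\fX+\Delta\sim_\bQ M\geq0$. Let $f\colon\fX\to\fZ$ be the contraction of a negative extremal ray. Over a chart $\Spf A$ of $\fZ$, Theorem \ref{thm:BMP}(c) gives $U^+\to\Spec A$. Its formation commutes with flat base change, so the completions glue to a diagram
\[
\fX\xrightarrow{\ f\ }\fZ\xleftarrow{\ f^+\ }\fX^+.
\]
This is a \emph{step of the MMP}, in the usual sense for pairs that need not be $\bQ$-factorial \cite[\S4.9]{Fuj17}. The pair $(\fX^+,\Delta^+)$ is klt, and $K_{\fX^+}+\Delta^+$ is $\bQ$-linearly equivalent to the strict transform of $M$. It is also $f^+$-ample, so the special fibre of $\fX^+$ is projective. Thus all our assumptions are preserved.

\begin{lemma}\label{lem:mono}
Discrepancies do not decrease in a step, and they increase strictly for divisors centred over $f(\Exc(f))$. The morphism $f^+$ is small. If $f$ is small, then $f^+$ is not an isomorphism.
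\end{lemma}

\begin{proof}
Work over a chart $\Spf A$ of $\fZ$. Take a common resolution $\alpha\colon\tilde U\to U$, $\beta\colon\tilde U\to U^+$, and put
\[
G=\alpha^*(K_U+\Delta)-\beta^*(K_{U^+}+\Delta^+).
\]
Then $G$ is $\beta$-exceptional and $-G$ is nef over $A$. By the negativity lemma $G\geq0$, and each fibre over $\Spec A$ is contained in $\Supp G$ or disjoint from it. A fibre over $f(\Exc(f))$ contains a $G$-negative curve, so it lies in $\Supp G$. This proves the first assertion. It also shows that no $f$-exceptional divisor survives on $U^+$, so $f^+$ is small. If $f$ were small and $f^+$ an isomorphism, then $K_\fX+\Delta$ would be pulled back from $\fZ$, which it is not.
\end{proof}

\subsection{Step 5: Termination}
We use the following computation from \cite[\S1]{AHK07}. Let $E$ be a regular divisor on a regular scheme, with coefficient $0<b<1$, and let $C\subset E$ be an integral subscheme of codimension two in the ambient scheme. At the generic point of $C$, blow up $C$, and then repeatedly blow up the intersection of the last exceptional divisor with the strict transform of $E$. The $j$-th exceptional divisor is called the $j$-th \emph{echo} of $E$ along $C$. It has discrepancy $j(1-b)$. Every exceptional divisor of discrepancy less than one is an echo, as one sees by blowing up its successive centres.

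We also need global terminalizations. They need not be projective over $\fX$.

\begin{lemma}\label{lem:terminal}
There is a proper morphism of formal threefolds $(\fY,B)\to(\fX,\Delta)$ which, locally on $\fX$, is the completion of a terminalization. The generic fibre of $\fY$ depends only on that of $(\fX,\Delta)$.
\end{lemma}

\begin{proof}
Choose terminalizations over finitely many charts covering $\fX$. A two-dimensional klt pair has a unique terminalization. So on each overlap our choices agree over all points of codimension at most two, and hence outside finitely many closed points. Remove each of these points from all but one of the charts containing it. The completions now glue, and the last assertion follows from the same uniqueness.
\end{proof}

\begin{theorem}\label{thm:termination}
There is no infinite sequence $(\fX_1,\Delta_1)\dashrightarrow(\fX_2,\Delta_2)\dashrightarrow\cdots$ of steps of the MMP starting from $(\fX,\Delta)$.
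\end{theorem}

\begin{proof}
Suppose that there is one. The horizontal part of $M$ has one-dimensional special fibre, so it is projective by Lemma \ref{lem:lift}. Thus $M$ has finitely many irreducible components. By Theorem \ref{C}(c) and Lemma \ref{lem:mono}, a step whose contraction is not small removes one of them, and no step creates new ones. We may therefore assume that all the contractions are small. Then all the $\fX_i$ have the same generic fibre and the same vertical divisors.

Adding a small rational multiple of the principal divisor $\operatorname{div}(\pi)$ to the boundaries keeps the pairs klt and does not change the steps. So we may assume that $\Delta_i\geq\varepsilon\operatorname{div}(\pi)$ for some $\varepsilon>0$.

Write $a_i(v)$ for the discrepancy of a vertical divisor $v$ with respect to $(\fX_i,\Delta_i)$. It is nondecreasing in $i$. Only finitely many vertical divisors have $a_1(v)\leq0$, by \cite[Proposition 2.36]{KM98} applied on charts. After discarding initial terms, the finite set
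\[
\cE=\{v\text{ vertical}\mid a_i(v)\leq0\}
\]
is independent of $i$. For $E\in\cE$ put $b_i(E)=-a_i(E)$. Fix $0<\eta\leq\varepsilon$ such that $b_i(E)\leq1-\eta$ for all $i$ and $E$.

\begin{claim}\label{claim:N}
There are a positive integer $N$ and vertical divisors $v_i$ such that, for all $i$,
\[
a_i(v_i)<a_{i+1}(v_i)<1\qquad\text{and}\qquad Na_{i+1}(v_i)\in\bZ.
\]
\end{claim}

\begin{proof}[Proof of claim]
Let $C\subset\fX_{i+1}$ be a flipped curve. By Lemma \ref{lem:mono}, such a curve exists and every divisor with centre $C$ satisfies the first inequality. Localize at the generic point of $C$.

If $\fX_{i+1}$ is regular there, take the divisor obtained by blowing up $C$. Its discrepancy is $1-\mult_C\Delta_{i+1}<1$. This has bounded denominator, because the coefficients of $\Delta_{i+1}$ do not depend on $i$.

Otherwise, let $E_l$ be the exceptional curves on the minimal resolution, and write the crepant boundary as $\tilde\Delta+\sum b_lE_l$. Since $\Delta_{i+1}\geq\varepsilon\operatorname{div}(\pi)$, we have $b_l\geq\varepsilon$. So the $E_l$ belong to $\cE$, and their number is bounded. Taking degrees on $E_j$ over the field $H^0(E_j,\cO)$, adjunction gives
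\[
(1-b_j)(-E_j^2)+\sum_{l\neq j}b_l\,E_l\cdot E_j+\tilde\Delta\cdot E_j=-\deg K_{E_j}\leq2.
\]
Hence the entries of the invertible integer matrix $(E_l\cdot E_j)$ have absolute value at most $2/\eta$. By Cramer's rule, the $b_l$ have bounded denominators. We take any $E_l$ as $v_i$.
\end{proof}

\emph{The weights.} Fix an integer $\Lambda\geq\max(2,N/\eta)$ and put
\[
w(t)=\begin{cases}\Lambda^{\lceil N(1-t)\rceil}&\text{if }t<1-1/N,\\0&\text{otherwise.}\end{cases}
\]
This function is integer-valued and nonincreasing, and $w(t-1/N)\geq\Lambda w(t)$. By Claim \ref{claim:N},
\begin{equation}\label{eq:drop}
w(a_{i+1}(v_i))<w(a_i(v_i)).
\end{equation}
For $E\in\cE$, the nonnegative integers $w(a_i(E))$ and $\sum_{j\geq1}w\bigl(j(1-b_i(E))\bigr)$ are nonincreasing in $i$. Discarding more terms, we may assume that they are constant. We denote the second one by $\sigma(E)$. Then $v_i\notin\cE$ by \eqref{eq:drop}. Note also that
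\begin{equation}\label{eq:sigma}
\eta\,\sigma(E)\leq w(1-b_i(E)),\qquad\text{and}\qquad b_i(E)>1/N\ \text{ if }\ \sigma(E)>0.
\end{equation}

\emph{Counting on terminalizations.} Let $(\fY_i,B_i)\to(\fX_i,\Delta_i)$ be as in Lemma \ref{lem:terminal}. The components of its special fibre are exactly the elements $E\in\cE$, and they have coefficient $b_i(E)$ in $B_i$. Let $E^\nu_i$ be the normalization of the component $E$ of $\fY_i$. For a closed subset $\Gamma$ of the special fibre with $\dim\Gamma\leq1$, let $n_E(\Gamma)$ be the number of curves on $E_i^\nu$ that map into $\Gamma$. Put
\[
\Phi_i(\Gamma)=\sum_v w(a_i(v)),
\]
where $v$ runs over the vertical divisors whose centre on $\fY_i$ lies in $\Gamma$.

\begin{claim}\label{claim:lower}
For all $i$ and $\Gamma$, we have $\Phi_i(\Gamma)\geq\sum_{E\in\cE}\sigma(E)\,n_E(\Gamma)$.
\end{claim}

\begin{proof}[Proof of claim]
Let $C\subset\Gamma$ be a curve. Since the pair is terminal, $\fY_i$ is regular at the generic point of $C$ and $\mult_CB_i<1$ \cite[Theorem 2.29]{Kol13}. At most $\mult_CE$ curves on $E_i^\nu$ lie over $C$. So it suffices to show that the divisors with centre $C$ have total weight at least $\sum_E\sigma(E)\mult_CE$.

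Let $\mu$ be the sum of $\mult_CE$ over those $E$ with $\sigma(E)>0$. By \eqref{eq:sigma} we have $\mu<N$. If $\mu=0$ there is nothing to prove. If $\mu=1$, exactly one such $E$ contains $C$, and it is regular at the generic point of $C$. Its $j$-th echo has discrepancy at most $j(1-b_i(E))$, so the echoes contribute at least $\sigma(E)$.

If $\mu\geq2$, let $v$ be the divisor obtained by blowing up $C$. For every $E\supset C$ with $\sigma(E)>0$, we have $a_i(v)\leq1-b_i(E)-1/N$. Therefore
\[
w(a_i(v))\geq\Lambda\,w(1-b_i(E))\geq\Lambda\eta\,\sigma(E)\geq N\sigma(E).
\]
As $\mu<N$, the divisor $v$ alone contributes enough.
\end{proof}

\begin{claim}\label{claim:upper}
There is a constant $c_1$ such that $\Phi_1(\Gamma)\leq c_1+\sum_{E\in\cE}\sigma(E)\,n_E(\Gamma)$ for all $\Gamma$.
\end{claim}

\begin{proof}[Proof of claim]
Cover $\fY_1$ by finitely many charts. Over each, choose a log resolution on which the components of positive coefficient are disjoint \cite[Proposition 2.36]{KM98}. A vertical divisor of positive weight is a divisor on one of these resolutions, or an echo of a component of positive coefficient along a curve in the special fibre. Each curve carries only finitely many echoes of positive weight, and a horizontal component contains only finitely many such curves.

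It follows that, with finitely many exceptions, every vertical divisor of positive weight is an echo along a curve $C\subset\fY_1$ at whose generic point $B_1=b_1(E)E$, with $E\in\cE$ regular there. The echoes along such a curve have total weight $\sigma(E)$. We take $c_1$ to be the total weight of the exceptions.
\end{proof}

\emph{Comparison.} Fix $i>1$. The formal schemes $\fY_1$ and $\fY_i$ are normal models of the same rigid space, and their special fibres have the same components. A common admissible blow-up is an isomorphism over the generic points of both special fibres. So there are closed subsets $\Gamma\subset\fY_1$ and $\Gamma'\subset\fY_i$ of dimension at most one whose complements have the same preimage in this blow-up, and are isomorphic to it. A vertical divisor has centre in $\Gamma$ if and only if it has centre in $\Gamma'$. Since $v_j\notin\cE$, we may enlarge these sets to contain the centres of $v_1,\dots,v_{i-1}$. Then \eqref{eq:drop} and Claims \ref{claim:lower} and \ref{claim:upper} give
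\[
i-1\leq\Phi_1(\Gamma)-\Phi_i(\Gamma')\leq c_1+\sum_{E\in\cE}\sigma(E)\bigl(n_E(\Gamma)-n_E(\Gamma')\bigr).
\]

For a normal proper surface $S$, let $\rho(S)\geq0$ be the Picard number of a resolution minus the number of exceptional curves. The surfaces $E^\nu_1$ and $E^\nu_i$ are isomorphic outside the preimages of $\Gamma$ and $\Gamma'$. Counting curves on a common resolution, we get
\[
n_E(\Gamma)-n_E(\Gamma')=\rho(E^\nu_1)-\rho(E^\nu_i)\leq\rho(E^\nu_1).
\]
Thus $i-1\leq c_1+\sum_E\sigma(E)\rho(E_1^\nu)$ for every $i$, a contradiction.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{D}]
If $\fX$ is not projective, then $\omega_\fX$ has a nonzero section by Theorem \ref{thm:criterion}, so $M$ exists. As long as $K_\fX+\Delta$ is not nef, there is a negative extremal ray. Any such ray is contracted by Theorem \ref{C}, and Step 4 gives the next pair. The process stops by Theorem \ref{thm:termination}.
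\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Suppose that $\fX$ is the completion of a projective $R$-scheme $X$, as is the case when $I=0$. Then $X$ is an integral klt threefold which is surjective over $\Spec R$, and we complete the program given by \cite[Theorem A]{BMP}. Otherwise, by Theorem \ref{thm:criterion}, $\fX$ is a formal threefold over the complete discrete valuation ring $H^0(\fX,\cO)$, which is finite over $R$. We apply Theorem \ref{D} with $\Delta=0$.
\end{proof}

\section{Applications to rigid analytic surfaces}

In this section the special fibre of a formal threefold is not assumed to be projective.

\begin{lemma}\label{lem:zariski}
Let $G\neq0$ be an effective $\bQ$-Cartier divisor on a formal threefold $\fX$. If $\Supp G$ does not contain $X_0$, then $G\cdot C>0$ for some curve $C$.
\end{lemma}

\begin{proof}
Since $X_0$ is connected and meets $\Supp G$, some component meets $\Supp G$ without being contained in it. Choose a curve in that component with the same property.
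\end{proof}

\begin{proof}[Proof of Corollary \ref{E}]
Choose a formal model of $X$ with projective special fibre, and normalize it. If $X$ is not projective, then $H^0(X,\omega_X)\neq0$ by Theorem \ref{thm:criterion}.

Over each chart, apply Theorem \ref{thm:BMP}(c) to a projective resolution with zero boundary. The algebra appearing there does not depend on the resolution, so the results glue. We obtain a formal threefold $\fX$ with canonical singularities and with $K_\fX$ ample over the given model. Its special fibre is therefore projective. Its generic fibre is $X$, because $X$ is smooth.

A nonzero pluricanonical form, multiplied by a power of $\pi$, gives $K_\fX\sim_\bQ M\geq0$. Theorem \ref{D} produces $\fX'$. By Lemma \ref{lem:mono}, it has canonical singularities and each step is a contraction on generic fibres.

If $\omega_X$ is torsion, we can take $M$ vertical. Then $X'=X$ by Theorem \ref{C}(c). Let $M'$ be the transform of $M$, and let $t$ be minimal such that $G=tX_0'-M'\geq0$. Since $-G\sim_\bQ K_{\fX'}$ is nef, Lemma \ref{lem:zariski} gives $G=0$.
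\end{proof}

We finish with two classical constructions which show that projective reduction is needed. The first is the non-archimedean Hopf surface; see \cite{Vos91}.

\begin{proof}[Proof of Theorem \ref{F}]
Let $\mathfrak E$ be the regular formal model of the Tate curve $\mathbb G_m/\pi^{3\bZ}$ whose special fibre is a cycle of three lines. The formal multiplicative torus acts on it. Let $\fX\to\widehat{\bP}^1$ be the $\mathfrak E$-bundle associated to the torsor $\mathbb A^2\setminus\{0\}\to\bP^1$. It is regular and proper, and its generic fibre is $X=(\mathbb A^2\setminus\{0\})/\pi^{3\bZ}$.

The special fibre is a cycle of three surfaces $S_j\cong\mathbb F_1$, indexed by $j\in\bZ/3$. The negative section $s_j$ of $S_j$ is glued to a positive section of $S_{j+1}$. If $f_j$ is a fibre of $S_j$, then $s_{j-1}\sim s_j+f_j$ on $S_j$. Summing over $j$, we see that every line bundle on $\fX$ has degree zero on $f_1+f_2+f_3$.

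Line bundles on $X$ extend to the regular model $\fX$, so they have degree zero on the fibres of $X\to\bP^1$. Hence $X$ is not projective, and every irreducible curve on it is a fibre. Such a curve cannot be contracted bimeromorphically, so an MMP does not change the generic fibre.

Let $\fX'$ be a normal formal model of $X$ with $K_{\fX'}$ $\bQ$-Cartier. If $\fX'\to\fZ$ were a Mori fibre space, the special fibre of $\fZ$ would have dimension at most one. Then $\fZ$ would be projective by Lemma \ref{lem:lift}, and so would $\fX'$ and $X$, which is false.

The invariant form $dx\wedge dy/(xy)$ has poles along two fibres of $X$ and no zeros. After adding a rational multiple of $X_0'$, we therefore get $-K_{\fX'}\sim_\bQ G$ with $G$ as in Lemma \ref{lem:zariski}. So $K_{\fX'}$ is not nef.
\end{proof}

\begin{example}\label{ex:hironaka}
Assume that $k$ is algebraically closed. In the special fibre of an abelian scheme of relative dimension two, take smooth connected curves $C_1$ and $C_2$ which meet transversally in at least two points. Following Hironaka, blow up both curves, taking $C_1$ first near one of these points and $C_2$ first near the others. The completion $\fX$ of the result is regular and proper, and $K_\fX\sim E_1+E_2\geq0$, where $E_i$ is the exceptional divisor over $C_i$.

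The fibres of $E_i\to C_i$ have $K_\fX$-degree $-1$, so $K_\fX$ is not nef. Each $E_i$ has a reducible fibre, and every reducible fibre is the sum of a $K_\fX$-trivial curve and a whole fibre of the other surface.

Suppose that a morphism with $-K_\fX$ relatively ample contracts a curve $C$. Then $C\subset E_i$ for some $i$. No whole fibre of either ruling is contracted, since by rigidity a $K_\fX$-trivial curve would then be contracted as well. Thus $C$ dominates $C_i$, and $C^2\leq0$ on $E_i$. As $X_0$ is reduced with simple normal crossings and $C_i$ has positive genus, adjunction gives
\[
K_\fX\cdot C\geq(K_{E_i}+C)\cdot C\geq0,
\]
a contradiction. So no MMP can start from $\fX$.
\end{example}

\end{document}
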